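\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The Graphs of Shortest Planar Soap Bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every bridgeless 3-regular plane multigraph is realized by a soap bubble cluster that has minimum length among all drawings of the graph with the same face areas. The cluster can be made the unique minimizer exactly when the graph is 3-edge-connected. Thus these graphs, which Eppstein showed to be the graphs of clusters in equilibrium, are also the graphs of stable clusters. Our proof applies to every cluster that is the maximization diagram of a family of paraboloids. It shrinks the cluster to nothing by a curvature flow in which the surface tensions decrease, and uses a Gauss--Bonnet formula to show that no other drawing can be shorter at any time.
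\end{abstract}

\section{Introduction}

A cluster of soap bubbles tries to enclose its air with as little film as possible, but few clusters are known to succeed. In the plane, the optimal clusters have been determined for two areas~\cite{FABHZ}, three areas~\cite{Wic,Law}, and four equal areas~\cite{PT}. Recent proofs of Sullivan's conjecture~\cite{Wang,LWWXZ} cover up to $n+1$ bubbles in $n$ dimensions, which in the plane again means three. A larger cluster may balance all of its forces and yet be unstable, and two different stable clusters may have the same graph and the same areas~\cite{WCG,Mor16}. If one fixes the graph and the areas and minimizes length, a minimizer exists in a weak sense, but its arcs may run into each other, so that it no longer draws the graph~\cite{Mor94}.

Eppstein~\cite{Epp} proved that the graphs of planar clusters in equilibrium are the bridgeless 3-regular planar multigraphs. As he notes, an equilibrium need not be stable, so his theorem does not say which of these graphs a physical cluster can have. We ask here which graphs have a stable realization and, more strongly, which have a realization that no deformation, however large, can shorten.

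We show that all of them do. For every bridgeless 3-regular planar multigraph, with any embedding and any outer face, there is a cluster that is no longer than any drawing of the same plane graph whose faces are at least as large. It can be chosen as the only drawing of that length if and only if the graph is 3-edge-connected (Theorem~\ref{thm:main}). The clusters are essentially those that Eppstein builds from circle packings. What we use about them is that they are Voronoi diagrams of a certain kind, and we prove that every such diagram, with equal or unequal surface tensions, is a global minimizer for its graph (Theorem~\ref{thm:voronoi}). To do this we let the diagram move by its curvature until it disappears, while its tensions decrease so as to keep it in equilibrium. The tensions define a polyhedral surface whose curvature gives the rate at which each bubble loses area. We show that an optimal competitor satisfies the Gauss--Bonnet formula for the same surface. It follows that any advantage of the competitor could only grow with time, which is impossible because nothing is left at the end.

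Several ingredients come from earlier work. Moukarzel~\cite{Mou} related foams with variable tensions to multiplicative Voronoi diagrams and reciprocal figures, and triangulations by tensions are used in tissue mechanics (see~\cite{CBS}). Our diagrams are a weighted planar form of the spherical Voronoi clusters of Milman and Neeman~\cite{MN}. Milman and Xu~\cite{MX} proved nonnegativity of the second variation for the M\"obius-flat ones in dimension at least three. Varying the tensions along with the areas is an idea of Lawlor~\cite{Law}. Curvature flow has been used to prove isoperimetric inequalities for a single region~\cite{BC,Top}, and its effect on the areas of a network is the von Neumann--Mullins law~\cite{Mul}.

\section{The classical conditions}

A \emph{plane multigraph} is a planar multigraph with a chosen embedding and outer face. We assume it is connected, except in a remark at the end. A \emph{drawing} of it is an embedding in the plane with rectifiable edges, the same cyclic orders at the vertices, and the same outer face. If $p$ is a function on faces, and an oriented edge $e$ has face $x$ on its left and $x'$ on its right, we write $p_e=p_x-p_{x'}$. Curvature is positive for left turns.

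As in~\cite{Epp}, a \emph{soap bubble cluster} is a drawing by circular arcs or line segments, meeting in threes at angles of $2\pi/3$, whose faces have \emph{pressures} $p_x$ such that each edge $e$ has curvature $p_e$. The outer face has pressure zero. Under any smooth deformation, the length of a cluster changes to first order by $\sum p_x\,\delta A_x$, where $A_x$ is the area of face $x$. Conversely, a drawing of a 3-regular graph that minimizes length for its areas is a cluster~\cite{Mor94,Mor16}.

We call a cluster $B$ \emph{stable} if no nearby drawing with the same areas is shorter. We call it \emph{shortest} if every drawing of its graph in which each bounded face has at least its area in $B$ is at least as long as $B$. It is \emph{uniquely shortest} if, in addition, equality holds only for drawings congruent to $B$. A shortest cluster is stable, and in particular has nonnegative second variation.

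\section{Voronoi clusters and their tension surfaces}

A \emph{site} is a function on the plane of the form
\[
f(y)=d+c\cdot y-\tfrac12p|y|^2 .
\]
The \emph{diagram} of sites $f_0,\dots,f_n$ is the set of points at which at least two of them attain the maximum. We call the diagram \emph{regular} if $p_0<p_i$ for all $i\ne0$ and, at every point, the gradients of the maximal sites are affinely independent. A regular diagram is compact, and each of its components is either a circle or a 3-regular plane multigraph with circular or straight edges. A small change in the sites preserves regularity and moves the diagram by an isotopy.

Along an edge $e$ with $f_i$ maximal on its left and $f_j$ on its right, $|\nabla(f_i-f_j)|$ is a constant $w_e>0$, the \emph{tension} of the edge. It is given by
\begin{equation}\label{eq:w}
w_e^2=|c_i-c_j|^2+2(p_i-p_j)(d_i-d_j),
\end{equation}
and the curvature of the edge is $(p_i-p_j)/w_e$. At a vertex, the three gradients form a triangle whose sides are perpendicular to the three edges and have the tensions as their lengths. The angle of this triangle at $\nabla f_i$ is $\pi$ minus the angle of the region where $f_i$ is maximal. So a connected regular diagram whose tensions all equal one is a soap bubble cluster, which we call a \emph{Voronoi cluster}.

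A M\"obius transformation $T$ acts linearly on sites by $(Tf)(Ty)=|T'(y)|f(y)$. For instance, inversion in the unit circle replaces $(d,c,p)$ by $(-p/2,c,-2d)$. If we compare sites at $\infty$ by the values $-p$, then $T$ carries the diagram in the extended plane to the diagram of the transformed sites. It preserves the tensions and the shapes of the triangles of gradients.

Let $C$ be a component of a regular diagram, other than a circle. By its faces we mean the components of the complement of $C$ alone. Glue the triangles of its vertices together, identifying two sides when they come from the two ends of an edge. The result is a polyhedral sphere $\Sigma(C)$, the \emph{tension surface}, triangulated by the dual graph of $C$. We identify its vertices with the faces of $C$ and write $o$ for the outer one. The \emph{curvature} $K_x$ of a point $x$ of the surface is $2\pi$ minus the total angle around it.

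A single site $f_{i(x)}$ is maximal just inside the boundary of each face $x$, and we put $p_x=p_{i(x)}-p_{i(o)}$. We write $A_x$ for the area of $x$, $\ell_e$ for the length of an edge $e$, and $W(C)=\sum w_e\ell_e$. Sums over $x$ always omit $o$. If $C$ is a circle with tension $w$, we let $\Sigma(C)$ be a segment of length $w$ whose ends are the two faces.

\begin{lemma}\label{lem:identities}
We have $W(C)=2\sum p_xA_x$. If $C$ is not a circle, then for each bounded face $x$, the sum of $\ell_ep_e/w_e$ over the edges of $x$, oriented counterclockwise, is $K_x$.
\end{lemma}

\begin{proof}
Apply the divergence theorem to $\nabla(f_{i(x)}-f_{i(o)})$ on each bounded face $x$ and add the results. Face $x$ contributes $-2p_xA_x$ to one side, and edge $e$ contributes $-w_e\ell_e$ to the other. For the second claim, the boundary of $x$ turns through $2\pi$ in total, and its corners account for $2\pi-K_x$ of this.
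\end{proof}

\section{Foams over a surface}

When a drawing is shortened, an edge may collapse and reopen in a different direction. We enlarge the class of competitors to allow for this, and use the tension surface to assign a price to the new edges.

Let $\Sigma$ be an oriented polyhedral sphere with a base point $o$. A \emph{foam} over $\Sigma$ consists of a connected multigraph $H$ embedded in a sphere, with a root vertex, together with
\begin{itemize}
\item a \emph{weak drawing} of $H$ in $\Sigma$ that takes the root to $o$, meaning a map with rectifiable edges that is a uniform limit of embeddings with the given cyclic orders, and
\item a polygonal drawing of the dual graph $H^*$ in the plane, whose outer face is dual to the root.
\end{itemize}
For an edge $e$, let $w_e$ be its length in $\Sigma$ and $\ell_e$ the length of its dual in the plane. The \emph{cost} of the foam is $\sum w_e\ell_e$. For a point $x\ne o$, let $a_x$ be the total area of the faces dual to the vertices drawn at $x$. Given finitely many demands $A_x\ge0$, the foam is \emph{feasible} if $a_x\ge A_x$ for all $x$. Foams over a segment are defined in the same way, with an arbitrary rectifiable map in place of the weak drawing.

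We call a component $C$ \emph{optimal} if every foam over $\Sigma(C)$ that is feasible for the face areas of $C$ has cost at least $W(C)$. A polygonal drawing of $C$ is one such foam, with $H$ the triangulation of $\Sigma(C)$.

Circles are optimal. Indeed, take a foam over $[0,w]$ with $o=0$ and demand $A$ at $w$. For $0<s<w$, the faces dual to the vertices beyond $s$ form a bounded set of area at least $A$. Its boundary has length at least $2\sqrt{\pi A}$ and consists of duals of edges that pass through $s$. Integrating over $s$ shows that the cost is at least $2w\sqrt{\pi A}$.

For the rest of this section, $\Sigma$ is a sphere and $M\subset\Sigma$ is a finite set that contains $o$ and all points of nonzero curvature or demand. An \emph{$M$-foam} is a foam with all of its vertices drawn in $M$. A \emph{geodesic triangulation} is a subdivision of $\Sigma$ into nondegenerate Euclidean triangles with vertex set $M$, with loops and multiple edges allowed.

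\begin{lemma}\label{lem:geodesic}
For every $M$-foam and every $\eta>0$, there is a foam whose graph $H$ is a geodesic triangulation, whose cost is larger by at most $\eta$, and whose areas $a_x$ are smaller by at most $\eta$.
\end{lemma}

In the new foam $a_x>0$ for every $x\ne o$ in $M$. It will be convenient to replace feasibility by a penalty. For $\varepsilon>0$, let $J_\varepsilon$ be the infimum over all $M$-foams of
\begin{equation}\label{eq:J}
\sum_e w_e\ell_e+\frac1{2\varepsilon}\sum_x(A_x-a_x)_+^2 .
\end{equation}
As $\varepsilon\to0$, $J_\varepsilon$ increases to the infimum $I_M$ of the costs of feasible $M$-foams. This is because a near-minimizer of~\eqref{eq:J} misses each demand by $O(\sqrt\varepsilon)$, and becomes feasible after scaling by $1+O(\sqrt\varepsilon)$.

The following lemma is the heart of the proof. It says that a minimizer, however degenerate, obeys the same Gauss--Bonnet formula as the diagram does in Lemma~\ref{lem:identities}.

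\begin{lemma}\label{lem:GB}
Suppose that $A_x^2>2\varepsilon J_\varepsilon$ for every $x\ne o$ with $K_x\ne0$. Then there is a minimizing sequence for~\eqref{eq:J}, all of whose foams use the same geodesic triangulation, and whose edge lengths and areas have limits $\ell_e$ and $a_x$ with the following property. Let $q_x=(A_x-a_x)_+/\varepsilon$. There are bounded functions $\kappa_e$ on $[0,\ell_e]$, changing sign with the orientation of $e$, such that
\[
\sum_{e\text{ around }x}\int\kappa_e=K_x\quad(x\ne o)
\qquad\text{and}\qquad
\sum_e w_e\int\kappa_e^2=\sum_xq_xK_x .
\]
\end{lemma}

We defer the proofs of both lemmas to an appendix. For any function $p$ on $M$ with $p_o=0$, the first identity gives $\sum p_xK_x=\sum p_e\int\kappa_e$. Since $2p_e\kappa_e\le p_e^2/w_e+w_e\kappa_e^2$, the second identity then gives
\begin{equation}\label{eq:key}
2\sum_xp_xK_x\le\sum_e\frac{\ell_ep_e^2}{w_e}+\sum_xq_xK_x .
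\end{equation}

\section{Shrinking a Voronoi cluster}

Starting from a regular diagram, consider for $t\ge0$ the diagram of the sites $f_i-tp_i$. It is empty for large $t$, because $p_0$ is smaller than every other $p_i$.

In the variables $y$ and $h=t+|y|^2/2$, the sites are affine functions on $\mathbb R^3$. We assume for now that they are in general position. Then no five of them tie, and each set $S$ of two, three, or four ties on an affine subspace of dimension $4-|S|$ that contains no vertical line. On this subspace $t=h-|y|^2/2$ is strictly concave. Its maximum point $(y^*,t^*)$ is the only point of the subspace at which the gradients of these sites, with respect to $y$, are affinely dependent. If $\sum_S\lambda_i\nabla f_i(y^*)=0$ with $\sum_S\lambda_i=0$ is the dependence, then
\begin{equation}\label{eq:event}
\sum_{i\in S}\lambda_i\bigl(f_i(y)-tp_i\bigr)=-\mu\bigl(\tfrac12|y-y^*|^2+t-t^*\bigr),
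\qquad \mu=\sum_{i\in S}\lambda_ip_i\ne0 .
\end{equation}
Generically every $\lambda_i$ is nonzero. Since $\partial t^*/\partial d_i=\lambda_i/\mu$, different sets $S$ then generically have different times $t^*$. We include these conditions in general position. The diagram is then regular except at finitely many \emph{critical times}, and at each of these it has a single irregular point. Between critical times it moves by an isotopy.

Follow a component $C_t$, not a circle, through an interval without critical times. We identify the surfaces $\Sigma(C_t)$ with each other by maps that are affine on each triangle, and extend $p$ affinely over each triangle. By~\eqref{eq:w}, $w_e^2$ decreases at the constant rate $2p_e^2$. A Euclidean metric on a triangle is determined by its side lengths, so the metrics $g_t$ of these surfaces satisfy
\begin{equation}\label{eq:metric}
g_{t+s}=g_t-2s\,dp^2 .
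\end{equation}
Each edge moves to its left with speed $p_e/w_e$, which is its curvature. By Lemma~\ref{lem:identities},
\begin{equation}\label{eq:rates}
\frac{d}{dt}A_x=-K_x,\qquad \frac{d}{dt}W(C_t)=-2\sum_xp_xK_x .
\end{equation}

\begin{lemma}\label{lem:monotone}
Let $M$ be a finite subset of $\Sigma(C_t)$ that contains its vertices and is fixed under these identifications, and take the face areas of $C_t$ as demands. Then $I_M(t)-W(C_t)$ is nonincreasing.
\end{lemma}

\begin{proof}
On a compact interval of times, $J_\varepsilon(t)\le I_M(t)\le W(C_t)$ is bounded and the face areas are bounded away from zero. So Lemma~\ref{lem:GB} applies throughout the interval when $\varepsilon$ is small. The function $J_\varepsilon(t)$ is continuous, because a small change in $t$ changes all costs by a uniformly small relative amount and all penalties by a uniformly small absolute amount.

Take the minimizing sequence of Lemma~\ref{lem:GB} at time $t$, and reuse its foams at time $t+s$ for small $s>0$. Let $p'$ denote the derivative of $p$ with respect to arc length along an edge $e$ in $\Sigma(C_t)$. By~\eqref{eq:metric} and the Cauchy--Schwarz inequality, the new length of $e$ is
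\[
\int_0^{w_e}\sqrt{1-2s(p')^2}\le w_e-s\int_0^{w_e}(p')^2\le w_e-\frac{sp_e^2}{w_e}.
\]
By~\eqref{eq:rates}, the limiting penalty changes by $-s\sum q_xK_x+o(s)$. Inequality~\eqref{eq:key} now gives
\[
J_\varepsilon(t+s)\le J_\varepsilon(t)-2s\sum_xp_xK_x+o(s).
\]
Thus the continuous function $J_\varepsilon(t)-W(C_t)$ has a nonpositive upper right derivative everywhere, so it is nonincreasing. Let $\varepsilon\to0$.
\end{proof}

We next pass through a critical time $t^*$. A component $C_t$, defined for $t<t^*$ and not a circle, continues after $t^*$ as one or two components $C^k_t$, as the next proof shows. Any two or three sites that tie after $t^*$ have affinely independent gradients wherever they tie at time $t^*$. So as $t$ decreases to $t^*$, $\Sigma(C_t^k)$ converges to a segment of positive length or to a sphere with nondegenerate triangles. Call this limit $\Sigma^k$, and let $A^k_x$ and $W^k$ be the limits of the face areas and of $W(C^k_t)$. As $t$ increases to $t^*$, $W(C_t)$ tends to $\sum_k W^k$.

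\begin{lemma}\label{lem:events}
For $t$ slightly less than $t^*$ there are maps $\pi^k\colon\Sigma(C_t)\to\Sigma^k$, preserving base points, with the following properties.
\begin{enumerate}
\item The length of any path is at least the sum of the lengths of its images.
\item As $t$ increases to $t^*$, the total area of the faces that $\pi^k$ takes to a vertex $x\ne o$ tends to $A_x^k$.
\item If $\Sigma^k$ is a sphere, then $\pi^k$ is a uniform limit of orientation-preserving homeomorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
Map each triangle of $\Sigma(C_t)$ affinely to its possibly degenerate shape at time $t^*$. By~\eqref{eq:metric}, this does not increase lengths. If $C_t$ stays away from the irregular point $y^*$, this is already the required map. That includes the case $|S|=2$, in which by~\eqref{eq:event} a circle shrinks to a point. There are two other cases.

Suppose that $|S|=4$. Every three of the four sites tie at a point that moves smoothly through $y^*$. By~\eqref{eq:event}, for $t$ near $t^*$ the triple omitting $i$ gives a vertex of the diagram exactly when $\lambda_i$ has the sign of $\mu(t-t^*)$. So the triangles before and after $t^*$ form the two triangulations of the convex hull of the four gradients. Either a diagonal is flipped, or an interior vertex is removed or added, and in the latter cases its face has area zero at time $t^*$. The limit surface is the same from both sides, and the affine map again suffices.

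Suppose that $|S|=3$. The three gradients at $y^*$ are distinct and collinear. Name the sites $a,b,c$, with $b$ in the middle, and take $\lambda_b=1$. Two vertices of $C_t$ merge at $y^*$, and we map both of their triangles onto the same segment $abc$. If $\mu>0$, then~\eqref{eq:event} shows that a two-sided face of $b$ vanishes, leaving an arc between $a$ and $c$. The collapsed surface is then $\Sigma^1$. If $\mu<0$, an edge between $a$ and $c$ vanishes, and the faces of $b$ at its two ends become joined by a channel. When these are different faces of $C_t$, the component stays connected and the collapsed surface is again $\Sigma^1$. When they are the same face, the component splits in two, and the collapsed surface is the union of $\Sigma^1$ and $\Sigma^2$ with the single point $b$ in common. In this case we obtain $\pi^k$ by also contracting the other part to $b$.

In every case a face that does not vanish is taken to the face of $C^k_t$ that contains it in the limit, which gives the second property. The fibers of $\pi^k$ are connected, and a surjection between 2-spheres with connected fibers is a uniform limit of homeomorphisms~\cite{You}. These preserve orientation because $\pi^k$ does so on a nondegenerate triangle.
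\end{proof}

\begin{theorem}\label{thm:voronoi}
Let $C$ be a component of a regular diagram, with tensions $w_e$. If a drawing of $C$ has edge lengths $\ell'_e$, and each of its bounded faces has at least its area in $C$, then $\sum w_e\ell'_e\ge W(C)$. In particular, every Voronoi cluster is shortest.
\end{theorem}

\begin{proof}
First let the sites be in general position. We show by backward induction over the critical times that every component is optimal at every noncritical time. After the last critical time there are no components, and circles are always optimal. So assume the claim after $t^*$, and consider a component $C_t$, not a circle, in the interval preceding $t^*$.

Every foam over $\Sigma^k$ that is feasible for $A^k$ has cost at least $W^k$. For a segment we have already shown this. For a sphere, apply Lemma~\ref{lem:geodesic} with a set $M$ containing all vertices of the foam and of $\Sigma^k$, and scale the result up slightly. At an arbitrarily small extra cost, this makes $a_x>A^k_x$ at every vertex $x\ne o$, even where $A_x^k=0$. The foam is then feasible over $\Sigma(C^k_t)$ for $t$ slightly greater than $t^*$, where by~\eqref{eq:metric} it costs no more. The induction hypothesis gives the bound.

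Now take a feasible foam over $\Sigma(C_t)$ with $t<t^*$, and compose its weak drawing with each $\pi^k$. By Lemma~\ref{lem:events} this gives foams over the $\Sigma^k$ of no greater total cost. They become feasible after scaling by a factor that tends to one as $t\to t^*$ and does not depend on the foam. Therefore $\liminf_{t\to t^*}\bigl(I_M(t)-W(C_t)\bigr)\ge0$ for every $M$. By Lemma~\ref{lem:monotone}, $I_M(t)\ge W(C_t)$ on the whole interval. Every foam is an $M$-foam for some $M$, so $C_t$ is optimal, and the induction is complete.

For arbitrary sites, perturb them into general position, which changes the tensions, lengths, and areas of $C$ by arbitrarily little. Approximate the given drawing by a polygonal one with nearly the same edge lengths and areas, and scale it up slightly. It is then a feasible foam over the perturbed tension surface, and the theorem follows in the limit.
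\end{proof}

Some hypothesis on the cluster is needed here. For example, a long symmetric ring of bubbles around a central bubble of negative pressure is in equilibrium but unstable~\cite{WCG,Mor16}.

\section{Realizing graphs as shortest soap bubbles}

The construction in the next lemma is Eppstein's~\cite{Epp}. We go through it to check that it produces a regular diagram, including at the gluing step.

\begin{lemma}\label{lem:realize}
Every bridgeless 3-regular plane multigraph $G$ is the graph of a Voronoi cluster.
\end{lemma}

\begin{proof}
We use induction on the number of vertices, and distinguish two cases.
\begin{itemize}
\item If $G$ is 3-edge-connected, its dual is a simple triangulation of the sphere, possibly with only three vertices. The circle packing theorem~\cite{Ste} represents it by tangent disks, with centers $y_i$ and radii $r_i$. We represent the outer face by the complement of a disk, and take its radius $r_0$ to be negative. Put
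\[
f_i(y)=\frac{r_i^2-|y-y_i|^2}{4r_i}.
\]
This site is positive exactly on its own disk and has a gradient of norm $1/2$ on the boundary, a description that is M\"obius-invariant. We have $p_i=1/(2r_i)$, so $p_0$ is smallest. On each closed disk its own site is the only maximal one, except at points of tangency, where two sites tie with tension one.

At a point of the gap between three mutually tangent disks, only their three sites can be maximal. To see this, move the point to $\infty$. Any other disk then lies in the triangle formed by the three centers, so it is smaller than the largest of the three disks and its value of $-p$ is smaller. Another M\"obius transformation makes the three disks congruent and the gap bounded. The diagram within the gap then consists of three segments, from the center to the points of tangency. Thus the diagram is a regular drawing of $G$ with all tensions equal to one.

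\item Otherwise $G$ has a cut of two edges, both of which separate the same two faces $a$ and $b$. Replacing either side of the cut by a single edge gives smaller bridgeless 3-regular multigraphs $G_1$ and $G_2$, which we realize by induction. Apply orientation-preserving M\"obius transformations so that $f_a-f_b$ is the second coordinate $y_2$ in both realizations, and so that the new edge has $0$ in its interior in $G_1$ and $\infty$ in its interior in $G_2$. Subtracting a common site from each family, we may assume that $f_a=-f_b=y_2/2$.

The other sites of $G_1$ are now negative on some disk $|y|<2\rho$. After a dilation, which fixes $f_a$ and $f_b$, the other sites of $G_2$ are negative for $|y|>\rho$, including at $\infty$. Since $\max(f_a,f_b)\ge0$, the union of the two families has the same maximal sites as $G_2$ for $|y|<2\rho$ and as $G_1$ for $|y|>\rho$. Its diagram is therefore a copy of $G$ with all tensions equal to one. Moving an interior point of the outer face to $\infty$ makes it a Voronoi cluster.\qedhere
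\end{itemize}
\end{proof}

\begin{lemma}\label{lem:unique}
If $G$ is 3-edge-connected, the cluster $B$ obtained from its circle packing is uniquely shortest.
\end{lemma}

\begin{proof}
Let $D$ be a drawing as long as $B$ whose areas are at least as large. By Theorem~\ref{thm:voronoi} it minimizes length for its own areas, so it is a cluster, with pressures $q_x$. Let $\omega_e=\ell_e(D)-\ell_e(B)$.

Vary the sites of $B$ in any direction, and bend the arcs of $D$ so that its areas change by the same amounts as those of $B$. By Theorem~\ref{thm:voronoi}, the weighted length of $D$ minus that of $B$ stays nonnegative. Its derivative therefore vanishes:
\begin{equation}\label{eq:first}
\sum_e\omega_e\,\delta w_e+\sum_x(q_x-p_x)\,\delta A_x=0 .
\end{equation}
For the variation $f_i-tp_i$ we have $\delta w_e=-p_e^2$ and $\delta A_x=-K_x$. Since $\sum\ell_e(B)p_e^2=\sum p_xK_x$ by Lemma~\ref{lem:identities}, equation~\eqref{eq:first} becomes $\sum\ell_e(D)p_e^2+\sum(q_x-2p_x)K_x=0$. The angles of $D$ equal those of $B$, so $K_x$ is also the sum of $\ell_e(D)q_e$ around $x$. Substituting this gives $\sum\ell_e(D)(p_e-q_e)^2=0$, and hence $q=p$.

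Now~\eqref{eq:first} says that $\sum\omega_e\,\delta w_e=0$ for every variation of the sites. The quadratic form in~\eqref{eq:w} is nondegenerate, so for each face $i$ we have $\sum_j\omega_{ij}(f_i-f_j)=0$, where $j$ ranges over its neighbors. Restrict this identity to the boundary of disk $i$, parametrized by an angle $\alpha$. There $f_i=0$ and $-f_j=m_j(1-\cos(\alpha-\alpha_j))$, where $m_j>0$ and $\alpha_j$ is the point of tangency. Hence
\[
\sum_j\omega_{ij}m_j\,(1,\cos\alpha_j,\sin\alpha_j)=0 .
\]
Unless all $\omega_{ij}$ vanish, they must change sign at least four times around $i$. Otherwise some affine function would have the sign of $\omega_{ij}$ at every point of tangency with $\omega_{ij}\ne0$, contradicting this identity. But by Cauchy's lemma~\cite{AZ}, when a nonempty set of edges of a simple plane graph is given signs, some vertex incident to a signed edge has at most two sign changes. Applied to the dual of $G$, this shows that $\omega=0$. So $D$ and $B$ have the same edge lengths, curvatures, and angles, and are congruent.
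\end{proof}

We can now state the full characterization.

\begin{theorem}\label{thm:main}
For a connected plane multigraph $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is 3-regular and bridgeless.
\item $G$ is the graph of a shortest soap bubble cluster.
\item $G$ is the graph of a stable soap bubble cluster.
\end{enumerate}
Moreover, $G$ is the graph of a uniquely shortest soap bubble cluster if and only if it is 3-regular and 3-edge-connected.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:realize} and Theorem~\ref{thm:voronoi} show that (1) implies (2). Clearly (2) implies (3), and (3) implies (1) by Eppstein's theorem~\cite{Epp}. In view of Lemma~\ref{lem:unique}, it remains to show that a cluster with a cut of two edges is not uniquely shortest.

For each oriented edge, take the site that vanishes on it and has the left unit normal as its gradient there. The three sites of the edges leaving a vertex add to zero, because their values, gradients, and second derivatives at the vertex do. Adding over the vertices on one side of the cut shows that the two cut edges lie on a common circle or line, and leave that side in opposite directions along it. Slide that side rigidly a short distance along the circle or line. This preserves all areas and the total length, but lengthens one cut edge and shortens the other.
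\end{proof}

The equivalence of (1), (2), and (3) extends to disconnected plane multigraphs, by placing small copies of shortest clusters for the components in the required faces. Each bounded face of a component is a union of faces of the whole graph, so the length inequality can be applied to one component at a time.

Our clusters are minimizers for their own graphs, and we do not claim that they are minimizers among all ways of enclosing their areas. For a graph with a cut of two edges this stronger property is impossible, since one could continue the sliding above until a collision occurred, contrary to the regularity of minimizers~\cite{Mor94}. We do not know which 3-edge-connected graphs occur for unrestricted minimizers. Nor do we know whether Theorem~\ref{thm:voronoi} extends to all competitors with disconnected bubbles in which only the same pairs of bubbles are allowed to touch.

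{\raggedright
}

\appendix
\section{Proofs of Lemmas}

Both proofs use the following operation. Suppose that an ellipse or round disk contains no vertex of an embedded graph. To \emph{straighten} the graph there is to replace each of its arcs inside by the chord with the same endpoints. Disjoint arcs give disjoint chords, so the result is an equivalent embedding, and no edge gets longer.

A \emph{saddle connection} is a geodesic of $\Sigma$ that meets $M$ exactly at its two ends. We use two standard facts about polyhedral surfaces: there are finitely many saddle connections below any given length, and any set of saddle connections without crossings extends to a geodesic triangulation (for triangulations, see~\cite{Tah}).

\begin{proof}[Proof of Lemma~\ref{lem:geodesic}]
Keep the drawing of $H^*$ and the positions of the vertices of $H$ fixed, and minimize the cost over the weak drawings of $H$, parametrized with constant speed. All $\ell_e$ are positive, so a minimizer exists by the Arzel\`a--Ascoli theorem. Around any point outside $M$, almost every small circle is met by the drawing at finitely many parameter values, and is crossed at each of them. Straightening the approximating embeddings inside such a circle and passing to the limit gives a weak drawing in which each arc inside the circle is replaced by its chord. By minimality, these arcs were already chords. So every edge is constant or is a chain of finitely many saddle connections. These do not cross, since a crossing would persist in the approximating embeddings.

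Choose small disjoint disks around the points of $M$ that the drawing visits. Take a polygonal approximating embedding so close that each of its arcs outside the disks either follows one saddle connection or is a short excursion from a single disk. Contracting each disk to a vertex gives a connected graph $H'$ with these arcs as its edges. Its faces are the pieces into which the disks cut the faces of $H$.

Draw the dual of $H'$ in a thin neighborhood of the drawing of $H^*$, as follows. Along the dual of each edge $e$ of $H$, draw one parallel copy for each arc of $e$, in order. Near the vertex dual to a face of $H$, the pieces of that face partition the ends of these copies without crossings, and we join the ends in each class at a new vertex. If the neighborhood is thin enough, the cost increases and the areas decrease by arbitrarily little.

A short excursion is a loop of $H'$ that encloses no vertex. An innermost one is dual to a pendant edge, so we may delete these loops one at a time. Two adjacent arcs that follow the same saddle connection then bound a two-sided face. We merge them and suppress the dual vertex of degree two, which leaves the cost unchanged. What remains is an embedded graph of distinct saddle connections. Extend it to a geodesic triangulation. In the plane this replaces each dual vertex by a subgraph, which we draw arbitrarily small.
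\end{proof}

For Lemma~\ref{lem:GB} we need a fact about polygons. Let $\Pi$ be a topological disk glued from Euclidean triangles, flat in its interior, with $m$ straight sides and corner angles $\beta_i>0$. These angles add to $(m-2)\pi$, and some of them may be $\pi$ or more. With its intrinsic metric, $\Pi$ is a CAT(0) space~\cite{BH}. Let $\tilde\beta_i\in[0,\pi]$ be the \emph{comparison angle} at corner $i$. This is the corresponding angle of the Euclidean triangle whose side lengths are the distances in $\Pi$ between corners $i-1$, $i$, and $i+1$.

\begin{lemma}\label{lem:polygon}
We have $\sum\tilde\beta_i\le(m-2)\pi$, with equality only if $\tilde\beta_i=\beta_i$ for all $i$.
\end{lemma}

\begin{proof}
Reshetnyak's majorization theorem~\cite{Res} states that every closed rectifiable curve in a CAT(0) space is the image of the boundary of a convex plane figure, under a nonexpanding map of the figure that preserves arc length on the boundary. Apply it to the boundary of $\Pi$. The sides of $\Pi$ are shortest paths, so the figure is a convex polygon $\hat\Pi$ with the same side lengths. Its angles add to $(m-2)\pi$ and satisfy
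\[
\hat\beta_i\ge\tilde\beta_i\ge\min(\beta_i,\pi)>0,
\]
where the second inequality is CAT(0) angle comparison. This proves the first claim. In the case of equality, $\hat\beta_i=\tilde\beta_i$ for all $i$, and it suffices to show that no $\beta_i$ exceeds $\pi$.

Suppose that $\beta_i>\pi$, so that $\hat\beta_i=\pi$. Let $\hat\gamma$ be the maximal straight segment of the boundary of $\hat\Pi$ through corner $i$. The corresponding path $\gamma$ in $\Pi$ has comparison angle $\pi$ at each interior corner, so it is locally, and hence globally, a shortest path. Let $a$ be its first corner and $b$ the corner preceding $a$. By the CAT(0) inequality, the function
\[
d_\Pi(b,\gamma(s))^2-|\hat b-\hat\gamma(s)|^2
\]
is convex. It is nonpositive, and because $\tilde\beta_a=\hat\beta_a$ it vanishes at the corner following $a$, an interior point of $\gamma$. So it vanishes identically. As $\hat b$ is not on the line of $\hat\gamma$, it follows that $d_\Pi(b,\gamma(s))$ is differentiable, with derivative strictly between $-1$ and $1$.

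The shortest path from corner $i$ to $b$ divides $\beta_i$ into two angles $\beta'$ and $\beta''$. The one-sided derivatives of the distance at that corner are $\cos\min(\beta',\pi)$ and $-\cos\min(\beta'',\pi)$. They are equal and strictly between $-1$ and $1$, so $\beta'+\beta''=\pi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:GB}]
By Lemma~\ref{lem:geodesic}, there is a minimizing sequence of foams on geodesic triangulations. Pass to a subsequence in which the labeled combinatorial type is constant and the length in $\Sigma$ of each edge is nondecreasing. This is possible because only finitely many lengths lie below any bound. The sequence remains minimizing when every triangulation is replaced by the first one, which we call $H$.

Let $z_n$ be the resulting drawings of $H^*$. After translating them and passing to a subsequence, their edge lengths and areas converge to limits $\ell_e$ and $a_x$. Parametrize each edge with constant speed, over $[0,\ell_e]$ if $\ell_e>0$. We may assume that $z_n$ converges uniformly to a map $z$, which has speed at most one and is constant on the edges with $\ell_e=0$. Let $Y$ be the finite set of images of the vertices. The penalty is a Lipschitz function of the areas, so there is a constant $\Lambda$ with the following property.
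\begin{quote}
$(*)$\quad If the foams are modified so that each $a_x$ changes by at most $\sigma$, then their costs drop by at most $\Lambda\sigma+o(1)$.
\end{quote}
We divide the rest of the proof into five steps.

\medskip\noindent\emph{Bounded curvature.}
Take a parameter interval of length $\lambda$ in an edge $e$, and let $c$ be the distance between the images of its ends. Its image lies in the ellipse that has these two points as foci and major axis $\lambda$, whose area is $\frac\pi4\lambda\sqrt{\lambda^2-c^2}$. If this ellipse misses $Y$, straighten $z_n$ in a slightly larger one. Property $(*)$ gives $w_e(\lambda-c)\le\Lambda\lambda\sqrt{2\lambda(\lambda-c)}$, so $\lambda-c=O(\lambda^3)$. If $\bar z'$ is the mean of $z'$ over the interval, then
\[
\int|z'-\bar z'|^2\le\lambda-c^2/\lambda=O(\lambda^3).
\]
By Campanato's integral criterion, $z'$ is locally Lipschitz outside $z^{-1}(Y)$, with a uniform constant, and $|z'|=1$ there.

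Call the components of the complement of $z^{-1}(Y)$ \emph{strands}. A strand has bounded curvature and both ends in $Y$, so its length is bounded below, even if its ends coincide. There are therefore finitely many strands, and $z^{-1}(Y)$ has finitely many components, which we call \emph{junctions}. Different strands may overlap in the plane, and different junctions may have the same image. Let $\kappa_e$ be the curvature of $z$ along $e$.

\medskip\noindent\emph{A normal form at the junctions.}
Consider the disk of small radius $r$ around a point $y\in Y$, with $r$ chosen so that its boundary is in general position with respect to every $z_n$. Within twice this radius, $z$ consists only of the junctions at $y$ and of ends of strands, along which the distance from $y$ strictly increases. So for large $n$, the part of $z_n$ in the disk has one \emph{main} component for each junction at $y$, which reaches the boundary once for each of its strand ends. The other components are arcs whose lengths tend to zero.

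Replace those arcs by their chords. Shrink the main components homothetically into a tiny concentric disk, whose radius tends to zero with $n$, and reconnect them to their boundary points by radial segments. These segments miss the chords, because a main component cannot end in the small region cut off by one of the short arcs. Doing this at every $y\in Y$ gives equivalent drawings $z_n^r$.

The areas change by $O(r^2)$. Up to an error $o(1)$, the cost drops by at least the weighted length of $z_n$ on the junctions. As $r$ is arbitrary, $(*)$ shows that this length tends to zero. Thus $\ell_e$ is the length of $z$ on $e$, and each junction is either an interior point of an edge or a component of the spanning subgraph formed by the edges with $\ell_e=0$.

Consider a junction of the second kind. Its bounded faces in $z_n$ have diameters tending to zero, so they contain no strands, and are faces $x$ of $H^*$ with $a_x=0$. Such a face has $A_x^2\le2\varepsilon J_\varepsilon$, so $K_x=0$ by hypothesis. The junction is not all of $H^*$, because the total curvature $4\pi$ cannot be concentrated at $o$. Gluing the triangles dual to its vertices, along the sides dual to its edges, therefore gives a flat polygon $\Pi$ as in Lemma~\ref{lem:polygon}, with one side for each strand end. For an interior point of an edge, we let $\Pi$ be a segment, with $m=2$ and $\beta_i=\tilde\beta_i=0$.

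\medskip\noindent\emph{The angles at a junction.}
Each corner $i$ of $\Pi$ corresponds to a sector between two consecutive radial segments of the junction. Passing to subsequences, let $\varphi_i\ge0$ be the limit of the angle of this sector, as $n\to\infty$ and then $r\to0$. We claim that
\begin{equation}\label{eq:angles}
\pi-\varphi_i=\beta_i .
\end{equation}
Call a corner \emph{bad} if $\pi-\varphi_i>\tilde\beta_i$. Since $\sum(\pi-\varphi_i)=(m-2)\pi$, Lemma~\ref{lem:polygon} shows that~\eqref{eq:angles} holds at any junction without a bad corner. In particular, a junction with some $\varphi_i>\pi$ has a bad corner.

Suppose that there is a bad corner at $y$, and choose one whose sector contains as few other radial segments as possible. The angle of this sector is less than $\pi$. A radial segment inside it would belong to another junction lying entirely within the sector. That junction would have an angle greater than $\pi$, and hence a bad corner whose sector contains fewer segments. So the chosen sector is empty.

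Let $u,u'$ be the unit directions of its two sides and $w,w'$ their weights, and let $d$ be the distance in $\Pi$ between corners $i-1$ and $i+1$. By the law of cosines, badness means that $|wu+w'u'|-d$ has a positive limit. Remove from $H$ the edges and vertices interior to $\Pi$, which contracts the junction to one dual vertex in the tiny disk. Then add an edge along the shortest path in $\Pi$ between corners $i-1$ and $i+1$. This gives a weak drawing with vertices in $M$, since the new edge can be pushed into the interior of $\Pi$.

In the plane, place the new dual vertex $y'$ at distance $sr$ from $y$ in the direction of $wu+w'u'$. Redirect the inner halves of the two radial segments to $y'$, and join $y'$ to the rest of the junction. (If $m=2$, then $d=0$ and we simply reroute the edge through $y'$.) The sector is empty, so this creates no crossings. The cost changes by
\[
-sr\bigl(|wu+w'u'|-d\bigr)+O(s^2r)+o(1).
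\]
For a small fixed $s$, this is a saving proportional to $r$, while the areas have changed by $O(r^2)$. This contradicts $(*)$ and proves~\eqref{eq:angles}.

\medskip\noindent\emph{The first identity.}
Let $x\ne o$. If the boundary of face $x$ contains no strand, then $a_x=0$ and both sides of the identity are zero. Otherwise, follow the boundary of $x$ in $z_n^r$, which turns through $2\pi$ in total. It alternates between passages through the tiny disks and simple polygonal arcs that follow strands.

Closing up a passage by an arc of the tiny circle shows that it turns through $\pi$ minus the angle of its sector. By~\eqref{eq:angles}, the passages contribute in the limit the sum of the angles $\beta_i$ at $x$, which is $2\pi-K_x$.

For the arcs we use Hopf's secant argument. An arc that follows a strand is simple, and begins and ends with straight segments of length nearly $r$. Its total turning therefore equals the total rotation of the secant joining two points at parameter distance $r/2$, as they slide from one end to the other. By uniform convergence and the curvature bound, for large $n$ this secant makes an angle $O(r)$ with the tangent of the strand. So the turning of the arc tends to the integral of the curvature of the strand. Adding the two kinds of contribution gives the first identity.

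\medskip\noindent\emph{The second identity.}
The edge lengths of $z_n$ converge to those of $z$, so $z_n'\to z'$ in $L^2$. Hence lengths and areas still converge after applying a fixed diffeomorphism of the plane, and the resulting drawings can again be approximated by polygonal ones. It follows that $z$ is critical for~\eqref{eq:J} under the flow of any smooth vector field $X$ with compact support disjoint from $Y$. With $q_o=0$ and with $\nu$ the right unit normal, this says that
\[
\sum_e\int(w_e\kappa_e-q_e)\,\nu\cdot X(z)=0 .
\]
This is the vanishing of a vector-valued measure, so it holds for every bounded Borel field $X$. Two arcs with Lipschitz tangents have the same curvature vector at almost every common point. We may therefore choose $X$ equal to $\kappa_e\nu$ almost everywhere on every strand, including where strands overlap. This gives $\sum w_e\int\kappa_e^2=\sum q_e\int\kappa_e$, which equals $\sum q_xK_x$ by the first identity.
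\end{proof}

\end{document}
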